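\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\theoremstyle{remark}
\newtheorem{rem}[thm]{REMARK}
\numberwithin{equation}{section}

\newcommand{\infspec}{\operatorname{inf\,spec}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Co}{\mathcal C}
\newcommand{\Pp}{\mathcal P}
\newcommand{\hh}{\mathfrak h}
\newcommand{\al}{\alpha}
\newcommand{\as}{\sqrt{\alpha}}
\newcommand{\la}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\so}{\Sigma_\alpha}
\newcommand{\DE}{\Delta E_\alpha}

\begin{document}

\title[The binding energy at arbitrary coupling]{The binding energy of an electron in a photon field at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an electron with spin in the Pauli--Fierz model and give an explicit lower bound on the increase of its binding energy, valid for every coupling constant $\al$ and every cut-off $\la$. For the Coulomb potential we determine the order of the increase on the whole range $0<\al<\infty$. There is a finite critical cut-off $\la_c\ge\sqrt{20}$. Below it the binding energy grows like $\al^{1/4}\ln\al$, and we compute the first two terms exactly. For $\la\ge\la_c$ it grows only like $\al^{1/4}$. We also show that the binding energy, although always larger than without the field, is in general monotone neither in $\al$ nor in $\la$.
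\end{abstract}

\maketitle

\section{INTRODUCTION}

An electron that interacts with the quantized radiation field is bound more tightly by a potential $V$ than a bare electron. In non-relativistic QED this is a statement about the {\it binding energy}
\begin{equation}
\DE=\infspec T-\infspec(T+V),\qquad T=[\sigma\cdot(p+\as A)]^2+H_f,
\end{equation}
which is to be compared with $e_0=-\infspec(p^2+V)$.

Griesemer, Lieb, and Loss \cite{GLL} proved $\DE\ge e_0$. Hainzl \cite{H} showed that $\DE\ge e_0+c\al-o(\al)$ as $\al\to0$, with an explicit $c>0$, so that the inequality is strict at small coupling; see also \cite{CVV}. For the Coulomb potential the exact first-order coefficient was found by Hainzl and Seiringer \cite{HS}, and hydrogen was studied further in \cite{BV}. K\"onenberg and Matte \cite{KM} proved $\DE>e_0$ for all $\al$ and all ultraviolet cut-offs $\la$, without determining the size of the difference. Upper bounds are due to Lieb and Loss \cite{LL2}; with spin they require $\al$ to be small. At large coupling, Hiroshima and Spohn \cite{HiSp} established enhanced binding in the dipole approximation. The recent non-perturbative results of Futakuchi \cite{F1,F2} concern the self-energy and effective mass of a free particle without spin.

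This leaves two questions. How large is the increase when $\al$ is not small? And does a stronger coupling always give a stronger binding? We treat both for the full model with spin, at an arbitrary fixed cut-off. Theorem \ref{t2} is an explicit lower bound for general $V$ and all $\al$, with no error term. Theorem \ref{t3} gives the true growth for the Coulomb potential and answers the second question in the negative.

The mechanism is as follows. For large $\al$ the electron is tied harmonically to the center of its photon cloud, with a zero-point energy $\om\sim\as$ in each direction. Because of its spin, it can save two of these three contributions by generating a strong homogeneous magnetic field. It then takes the shape of a needle, and the Coulomb energy acquires a logarithm, as for atoms in strong external fields \cite{AHS}. If $\la$ is large, an inhomogeneous field is more favorable and the logarithm disappears. A highly charged nucleus can still enforce the needle shape, but only up to a certain value of $\al$. Beyond that value the binding energy drops.

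Several of our tools come from earlier work. The commutator of the velocity with the electric field and the bound (\ref{modes}) follow Lieb and Loss \cite{LL1}. The gauge transformation in Section \ref{up} is that of Power and Zienau \cite{PZ}, and the last step of Section \ref{low} is a version of the transformation of Pauli and Fierz \cite{PF}. Lemma \ref{mag} adapts an inequality of Loss and Thaller \cite{LT} (see \cite[Proposition 4.1]{DELL}) to spinors and variable fields. Section \ref{s4} extends the averaging over translations in \cite{GLL} and works with minimizing sequences, as in \cite{KM}. A position variable read off from the field also appears in \cite{F2}.

\section{DEFINITIONS AND MAIN RESULTS}

We use the units and normalization of \cite{H}. The Hilbert space is $L^2(\R^3;\C^2)\otimes\F$, with $\F$ the photon Fock space. We write $p=-i\nabla$, $\sigma$ for the Pauli matrices, and
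\begin{gather*}
A(x)=\sum_{\lambda=1,2}\int_{|k|\le\la}\frac{\varepsilon_\lambda(k)}{|k|^{1/2}}\big[a_\lambda(k)e^{ikx}+a^*_\lambda(k)e^{-ikx}\big]dk,\qquad B=\operatorname{curl}A,\\
H_f=\sum_{\lambda=1,2}\int|k|\,a^*_\lambda(k)a_\lambda(k)\,dk .
\end{gather*}
For all $\al$ and $\la$, the operator $T$ is self-adjoint on the domain of $p^2+H_f$ \cite{Hi,HH}. We put $\so=\infspec T$ and
\begin{equation}
\gamma=\frac{8\pi}9\la^3,\qquad \om=\sqrt{\gamma\al}.
\end{equation}

The strong coupling regime is governed by a Pauli operator with a classical field. For a smooth divergence-free field $b$ on $\R^3$ with bounded gradient, let $\mathsf a_b(\xi)=\int_0^1t\,b(t\xi)\times\xi\,dt$, so that $\operatorname{curl}\mathsf a_b=b$. Set
\begin{equation}
\E(\psi,b)=\|\sigma\cdot(p+\mathsf a_b)\psi\|^2+\|\xi\psi\|^2,\qquad \epsilon(b)=\inf_{\|\psi\|=1}\E(\psi,b).
\end{equation}
We call $b$ {\it affine} if $b(\xi)=b(0)+G\xi$ with a real traceless matrix $G$. With $G_s,G_a$ the symmetric and antisymmetric parts of $G$, and $|\cdot|$ the Hilbert--Schmidt norm, let
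\[
Q(G)=\tfrac{25}{18}|G_s|^2+\tfrac56|G_a|^2 .
\]
Taking infima over affine fields, we define an energy and the {\it critical cut-off} by
\begin{equation}\label{crit}
e(\la)=\inf\Big\{\epsilon(b)+\frac{Q(G)}{\la^2}\Big\},\qquad
\la_c^2=\inf\Big\{\frac{Q(G)}{1-\epsilon(b)}:\ \epsilon(b)<1\Big\}.
\end{equation}

We begin with the self-energy.

\begin{thm}\label{t1}
We have $\sqrt{20}\le\la_c<\infty$. For fixed $\la$ and $\al\to\infty$,
\begin{equation}
\so=\begin{cases}\om+3(\om/2)^{2/3}+O(\om^{3/5})&\text{if }\la<\la_c,\\[2pt]
e(\la)\,\om+O(\om^{3/5})&\text{if }\la\ge\la_c.\end{cases}
\end{equation}
In the second case $0<e(\la)\le1$.
\end{thm}

\begin{rem}
The lower and upper bounds announced in \cite{LL1} have the exponents $1/3$ and $1/2$ in $\al$. The range $\la\le2$, regarded as the physical one in \cite{H}, lies below $\la_c$.
\end{rem}

Now let $V$ be real and locally integrable, with $V_-$ infinitesimally form bounded with respect to $p^2$. We define $h=p^2+V$ and $T+V$ as form sums, and set
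\[
E_\al=\infspec(T+V),\qquad \DE=\so-E_\al .
\]

\begin{thm}\label{t2}
Suppose that $h$ has a normalized ground state $\phi$ with energy $-e_0$. Let $s=(\om\sqrt{1+\la}+2\la+1)/\om^2$. Then, for all $\al>0$ and $\la>0$,
\begin{equation}\label{main}
\DE\ \ge\ e_0+\sum_{j=1}^3\Big(p_j\phi,\Big[1+s\big(h+e_0+\|p\phi\|^2+\tfrac13\la^2\big)\Big]^{-1}p_j\phi\Big).
\end{equation}
There are constants $c,C>0$, depending only on $V$ and $\la$, such that
\begin{equation}\label{two}
c\min\{\al,1\}\le\DE-e_0\le C\al\qquad\text{for all }\al>0 .
\end{equation}
Moreover, $\DE\to-\operatorname{ess\,inf}V$ as $\al\to\infty$, whether this number is finite or not.
\end{thm}

For the Coulomb potential the limit is infinite. Our main result gives the rate.

\begin{thm}\label{t3}
Let $V(x)=-Z/|x|$ with $Z>0$.

{\rm(a)} If $\la<\la_c$, then, as $\al\to\infty$,
\begin{equation}\label{asy}
\DE=\frac Z3\sqrt{\frac\om\pi}\,\Big[\ln(32\,\om)+O(\om^{-1/48})\Big].
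\end{equation}

{\rm(b)} If $\la\ge\la_c$, there is a constant $C_\la$ such that
\begin{equation}
e(\la)^{-1/2}\le\liminf_{\al\to\infty}\frac{\DE}{Z\sqrt\om}\le\limsup_{\al\to\infty}\frac{\DE}{Z\sqrt\om}\le C_\la .
\end{equation}

{\rm(c)} If $\la\ge\la_c$, there is a constant $C'_\la$ such that for every sufficiently large $Z$ one can find $0<\al_1<\al_2$ with
\begin{equation}
\Delta E_{\al_2}\le\frac{C'_\la}{\ln Z}\,\Delta E_{\al_1}<\Delta E_{\al_1}.
\end{equation}
\end{thm}

\begin{rem}
Fix $Z$ and $\la$. By (\ref{two}), (a) and (b), the increase $\DE-e_0$ is bounded above and below, for all $\al>0$, by positive multiples of
\[
\frac{\al\ln(2+\al)}{(1+\al)^{3/4}}\quad(\la<\la_c),\qquad\qquad\frac{\al}{(1+\al)^{3/4}}\quad(\la\ge\la_c).
\]
Parts (a) and (b) also show that, for every $Z$ and large $\al$, the binding energy is not an increasing function of $\la$.
\end{rem}

In the proofs, $c$ and $C$ are positive constants that depend only on $\la$, unless stated otherwise. Expectation values are understood in the sense of forms.

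\section{PROOF OF THEOREM \ref{t1}}

\subsection{Field operators}

Let $\hh$ be the real Hilbert space of all $f\in L^2(\R^3;\C^3)$ supported in $|k|\le\la$ with $k\cdot f(k)=0$ and $f(-k)=\overline{f(k)}$. With $a^*(f)=\sum_\lambda\int\varepsilon_\lambda\cdot f\,a^*_\lambda\,dk$ we set
\[
\Phi(f)=a^*(|k|^{-1/2}f)+a(|k|^{-1/2}f),\qquad
\Pi(f)=\tfrac i2\big[a^*(|k|^{1/2}f)-a(|k|^{1/2}f)\big],
\]
the first for $|k|^{-1/2}f\in\hh$. The $\Phi$'s commute with each other, so do the $\Pi$'s, and $[\Phi(f),\Pi(g)]=i(f,g)$.

If $f_1,\dots,f_N\in\hh$ are orthonormal, then $\sum_na^*(|k|^{1/2}f_n)a(|k|^{1/2}f_n)\le H_f$. Since $a(|k|^{1/2}f)=\frac12\Phi(|k|f)+i\Pi(f)$, this gives
\begin{equation}\label{modes}
\sum_{n=1}^N\Pi(f_n)^2+\frac14\sum_{n=1}^N\Phi(|k|f_n)^2\le H_f+\frac{N\la}2 .
\end{equation}
Each of the two sums depends only on the span of the $f_n$.

Let $g_{j,x}(k)=e^{-ikx}(\mathbf e_j-k_jk/|k|^2)$ for $|k|\le\la$. Then $A_j(x)=\Phi(g_{j,x})$ and $B_j(x)=\Phi(ik\times g_{j,x})$. With $\partial_l=\partial/\partial x_l$ we have $\sum_j\partial_jg_{j,x}=0$. Integration over the angles gives, for real traceless $M$,
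\begin{equation}\label{gram}
\begin{gathered}
(g_{j,x},g_{l,x})=\gamma\delta_{jl},\qquad(g_{j,x},\partial_mg_{l,x})=0,\\
\Big\|\sum_{l,j}M_{lj}\partial_lg_{j,x}\Big\|^2=\gamma\la^2\big(\tfrac9{50}|M_s|^2+\tfrac3{10}|M_a|^2\big).
\end{gathered}
\end{equation}
We introduce the operators
\begin{equation}
y_j(x)=-\frac{\Pi(g_{j,x})}{\gamma\as},\qquad J_{lj}(x)=\partial_ly_j(x).
\end{equation}
They all commute, $\operatorname{tr}J=0$, and $[\as A_l(x),y_j(x)]=-i\delta_{lj}$. One may think of $y$ as the position of the electron relative to its cloud. Applying (\ref{modes}) to the eleven modes in (\ref{gram}), we get
\begin{equation}\label{yJ}
\om^2\Big(|y|^2+\frac{10}{3\la^2}|J|^2\Big)\le H_f+\frac{11}2\la .
\end{equation}

Each $\eta\in\hh$ defines a classical vector potential $A^\eta_j(x)=(|k|^{-1}g_{j,x},\eta)$, whose field energy is $\|\eta\|^2/4$. In the variable $\xi=\sqrt\om\,x$ we put
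\begin{gather*}
b^\eta(\xi)=\gamma^{-1/2}(\operatorname{curl}A^\eta)(\xi/\sqrt\om),\qquad m(\eta)=\frac{\|\eta\|^2}{4\om},\\
\G(\psi,\eta)=\E(\psi,b^\eta)+m(\eta).
\end{gather*}
Scaling and a change of gauge turn $\psi$ into a function $\tilde\psi$ with $|\tilde\psi(x)|=\om^{3/4}|\psi(\sqrt\om x)|$ and
\begin{equation}\label{scale}
\|\sigma\cdot(p+\as A^\eta)\tilde\psi\|^2+\om^2\|x\tilde\psi\|^2+\tfrac14\|\eta\|^2=\om\,\G(\psi,\eta).
\end{equation}
The map $f\mapsto i|k|^{-1}k\times f$ is an isometry of $\hh$. Hence (\ref{gram}) and Bessel's inequality yield
\begin{equation}\label{bessel}
m(\eta)\ge\frac{|b^\eta(0)|^2}{4\om}+\frac{Q(\nabla b^\eta(0))}{\la^2}.
\end{equation}
For any prescribed $b^\eta(0)$ and traceless $\nabla b^\eta(0)$ there is a bounded $\eta$ for which equality holds. By the Schwarz inequality we also have
\begin{equation}\label{deriv}
\|\nabla b^\eta\|_\infty^2+\om\|\nabla^2b^\eta\|_\infty^2\le C\,m(\eta).
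\end{equation}

\subsection{Upper bound for $\so$}\label{up}

\begin{lem}\label{upper}
Let $\om\ge1$, let $\eta\in\hh$ be bounded, and let $\psi$ be normalized with $\G(\psi,\eta)$ and $\||\xi|^2\psi\|$ finite. There is a normalized $\Psi$ with electron density $|\tilde\psi|^2$ and
\[
(\Psi,T\Psi)\le\om\,\G(\psi,\eta)+C\sqrt\om\,\big(1+\||\xi|^2\psi\|^2\big).
\]
Moreover, $\so\le3\om\sqrt{1+\la}$ for all $\al>0$.
\end{lem}

\begin{proof}
Let $\Omega_N$ be the normalized multiple of $e^{-N|B(0)|^2}|0\rangle$, where $|0\rangle$ is the vacuum. In this state the $\Phi(f)$ are centered Gaussian variables. Their variances are at most those in the vacuum, and $\|B_j(0)\Omega_N\|^2\le1/(4N)$. Also
\[
a_\lambda(k)\Omega_N=-2N\sum_j[a_\lambda(k),B_j(0)]\,B_j(0)\Omega_N .
\]
Therefore
\begin{equation}\label{squeeze}
\|B(x)\Omega_N\|^2\le C(N^{-1}+|x|^2),\qquad(\Omega_N,H_f\Omega_N)\le CN .
\end{equation}
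Put $\ell_x=\int_0^1\sum_jx_jg_{j,tx}\,dt$, so that $\al\|\ell_x\|^2\le\om^2|x|^2$. Our trial state is
\[
\Psi(x)=\tilde\psi(x)\otimes W_x\Omega_N,\qquad W_x=e^{-i\Pi(|k|^{-1}\eta)}e^{-i\as\,\Phi(\ell_x)} .
\]
The commutation relations give
\begin{align*}
W_x^*(p+\as A)W_x&=p+\as A^\eta(x)+\as\int_0^1t\,B(tx)\times x\,dt,\\
W_x^*H_fW_x&=H_f+\tfrac14\|\eta\|^2+\al\|\ell_x\|^2+(\text{terms linear in }a,a^*).
\end{align*}
Linear terms have expectation zero in $\Omega_N$, which contains only even photon numbers. Hence, by (\ref{scale}),
\[
(\Psi,T\Psi)\le\om\,\G(\psi,\eta)+CN+\frac\al4\int|\tilde\psi(x)|^2|x|^2\sup_{0\le t\le1}\|B(tx)\Omega_N\|^2dx .
\]
The first claim follows from (\ref{squeeze}) with $N=\sqrt\om$. For the second, take $N=0$ and $\eta=0$. Since $\|B(x)|0\rangle\|^2=2\pi\la^4$, the right side is then the form of $p^2+\om^2(1+\frac9{16}\la)x^2$, whose lowest eigenvalue is at most $3\om\sqrt{1+\la}$.
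\end{proof}

\subsection{Lower bound for $\so$}\label{low}

We now decompose an arbitrary state into classical configurations. Parts (b) and (c) of the lemma will be used in Section \ref{s5}.

\begin{lem}\label{lower}
Let $\om\ge1$, and let $\Psi$ be normalized with $\langle T\rangle=(\Psi,T\Psi)<\infty$. There is a probability measure $\mu$ on triples $(\psi,\eta,X)$, where $\|\psi\|=1$, $\eta\in\hh$ and $X\in\R^3$, with the following properties.

{\rm(a)} $\int\G(\psi,\eta)\,d\mu\le\langle T\rangle/\om+C\om^{-2/5}(1+\langle T\rangle/\om)$.

{\rm(b)} The electron density of $\Psi$ is $\int\om^{3/2}|\psi(\sqrt\om(x-X))|^2d\mu$.

{\rm(c)} For every $\rho>0$,
\[
\Big(\Psi,\frac1{\sqrt\om\,|y(x)|+\rho}\Psi\Big)\ge\iint\frac{|\psi(\xi)|^2}{|\xi|+2\rho}\,d\xi\,d\mu-C\rho^{-3}\om^{-3/5}(1+\langle T\rangle/\om).
\]
\end{lem}

\begin{proof}
Set $r=\om^{-3/10}$, $L=\om^{7/10}$ and $\vartheta=\om^{-2/5}$. We repeatedly use
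\begin{equation}\label{cs}
\|f+g\|^2\le(1+\vartheta)\|f\|^2+2\vartheta^{-1}\|g\|^2 .
\end{equation}

{\it Step 1: localization of the electron.} Take a smooth partition $\sum_{z\in r\mathbb Z^3}\chi_z^2=1$, with $\chi_z$ supported in $|x-z|\le r$ and $\sum_z|\nabla\chi_z|^2\le Cr^{-2}$. Let $\Psi_z=\chi_z\Psi$. By the IMS formula,
\[
\sum_z(\Psi_z,T\Psi_z)\le\langle T\rangle+C\om^{3/5}.
\]
We treat each piece separately. By translation invariance it suffices to consider $z=0$.

{\it Step 2: reduction to finitely many modes.} Let $\mathfrak k\subset\hh$ be spanned by the $x$-derivatives of the $g_{j,x}$ at $x=0$ of orders $0$ to $4$. Let $\Pp$ be the orthogonal projection onto $\mathfrak l=|k|^{-1}\mathfrak k$. By the Stone--von Neumann theorem, $\F\cong L^2(\mathfrak l)\otimes\F'$ in such a way that, for $f\in\mathfrak k$, the operator $\Phi(f)$ is multiplication by $(|k|^{-1}f,\eta)$, $\eta\in\mathfrak l$, and $i\Pi(f)$ is the derivative in the direction $\Pp|k|f$. In this representation
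\[
A_j(x)-A_j^\eta(x)=\Phi\big(|k|(1-\Pp)|k|^{-1}g_{j,x}\big),
\]
and Taylor's formula gives
\begin{equation}\label{taylor}
\|(1-\Pp)|k|^{-1}g_{j,x}\|\le C|x|^5 .
\end{equation}
So (\ref{modes}) implies $\al|A-A^\eta|^2\le C\al r^{10}(H_f+1)\le C\om^{-1}(H_f+1)$ for $|x|\le r$. Applied to the span of $\mathfrak l$ and the $g_{j,0}$, it also implies $\om^2|y(0)|^2+\frac14\|\eta\|^2\le H_f+C$. With (\ref{cs}) we conclude that
\begin{equation}\label{red}
\|\sigma\cdot(p+\as A^\eta)\Psi_0\|^2+\big(\Psi_0,[\om^2|y(0)|^2+\tfrac14\|\eta\|^2]\Psi_0\big)\le(1+C\vartheta)(\Psi_0,(T+C)\Psi_0).
\end{equation}

{\it Step 3: localization of the field.} Put $\eta_j=\Pp|k|g_{j,0}/(\gamma\as)$ for $j=1,2,3$. By (\ref{gram}) and (\ref{taylor}),
\begin{equation}\label{etaj}
\|\eta_j\|\le C/\om,\qquad|\as A^{\eta_j}(x)-\mathbf e_j|\le C|x|^2\quad(|x|\le1).
\end{equation}
In particular the $\eta_j$ are linearly independent. Write $\eta=\eta'+\sum_jq_j\eta_j$, with $\eta'$ in a complementary subspace of $\mathfrak l$. In these coordinates $y(0)=i\nabla_q$.

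Choose a smooth real radial $\theta$ supported in $|q|\le L$, with $\|\theta\|=1$ and $\|\nabla\theta\|\le C/L$. Replace $\Psi_0$ by $\theta(q-\bar q)\Psi_0$ and integrate over $\bar q\in\R^3$. This raises the left side of (\ref{red}) by $\om^2\|\nabla\theta\|^2\|\Psi_0\|^2\le C\om^{3/5}\|\Psi_0\|^2$.

Let $\bar\eta=\eta'+\sum_j\bar q_j\eta_j$. In each localized piece we replace $\as A^\eta$ by $\as A^{\bar\eta}+q-\bar q$, and $\|\eta\|$ by $\|\bar\eta\|$. By (\ref{etaj}) and (\ref{cs}), this costs a factor $1+\vartheta$ and, per unit norm, an additive error
\[
C\vartheta^{-1}L^2(r^4+\om^{-2})\le C\om^{3/5}.
\]

{\it Step 4: the center of the cloud.} Fix $\bar q$, $\eta'$ and a vector of an orthonormal basis of $\F'$, and shift $q$ by $\bar q$. We are left with a spinor $\Xi(x,q)$ and the form
\[
\|\sigma\cdot(p+q+\as A^{\bar\eta})\Xi\|^2+\om^2\|\nabla_q\Xi\|^2+\tfrac14\|\bar\eta\|^2\|\Xi\|^2 .
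\]
The unitary transformation defined by
\[
\Xi(x,q)=(2\pi)^{-3/2}\int e^{-iq\cdot(x-X)}\Xi_X(x)\,dX
\]
leaves $x$ unchanged. It turns $p+q$ into $p$, and $y(0)=i\nabla_q$ into $x-X$. The form becomes the integral over $X$ of the left side of (\ref{scale}), evaluated at the normalized function $\Xi_X(\cdot+X)$ and the field $e^{ikX}\bar\eta$, with weight $\|\Xi_X\|^2$. These weights, taken over all parameters introduced in Steps 1--4, have total mass one and define $\mu$. Collecting the errors proves (a). No step changes the total electron density, which proves (b).

It remains to prove (c). The function $U(\xi)=(|\xi|+2\rho)^{-1}$ is superharmonic. Step 3 convolves the distribution of $y(0)$ with the radial probability density $|\hat\theta|^2$, and this can only lower the expectation of $U(\sqrt\om\,y(0))$. Thus
\[
\iint U|\psi|^2d\xi\,d\mu\le\sum_z\big(\Psi_z,U(\sqrt\om\,y(z))\Psi_z\big).
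\]
The operators $y(x)$ and $y(z)$ commute. Distinguishing whether $\sqrt\om|y(x)-y(z)|\le\rho$ or not, we see that
\[
U(\sqrt\om\,y(z))\le(\sqrt\om\,|y(x)|+\rho)^{-1}+\rho^{-3}\om\,|y(x)-y(z)|^2 .
\]
Finally, (\ref{modes}) gives $\om|y(x)-y(z)|^2\le Cr^2\om^{-1}(H_f+1)$ for $|x-z|\le r$.
\end{proof}

\subsection{Two estimates for the Pauli oscillator}

\begin{lem}\label{comp}
The infimum $\epsilon(b)$ is attained. Its normalized minimizers satisfy a bound on $\|e^{|\xi|}\psi\|$ that depends only on an upper bound for $\epsilon(b)$. If $|b-b'|\le\delta(1+|\xi|^2)$, then for all $\psi$
\begin{equation}\label{cmp}
\E(\psi,b')^{1/2}\le\E(\psi,b)^{1/2}+C\delta\|e^{|\xi|}\psi\| .
\end{equation}
In particular, $\epsilon$ is positive and continuous on the affine fields.
\end{lem}

\begin{proof}
Since $b$ grows at most linearly, $(p+\mathsf a_b)^2+\sigma\cdot b+\xi^2$ has compact resolvent. For a ground state $\psi$ and $f=e^{\min\{|\xi|,R\}}$, the IMS formula gives $\E(f\psi,b)=\epsilon(b)\|f\psi\|^2+\||\nabla f|\psi\|^2$. Hence
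\[
\int(\xi^2-\epsilon(b)-1)f^2|\psi|^2\le0,
\]
and $R\to\infty$ gives the exponential bound. Inequality (\ref{cmp}) is the triangle inequality, since $|\mathsf a_b-\mathsf a_{b'}|\le C\delta e^{|\xi|}$.
\end{proof}

Given $b$, choose coordinates $\xi=(\xi_\perp,\xi_3)$ with $b(0)=\beta\mathbf e_3$, $\beta\ge0$. For normalized $\psi$ put
\[
u=|\psi|,\qquad\bar b=\int b_3u^2,\qquad w=\Big(\int|b-b(0)|^2u^2\Big)^{1/2}.
\]
Note that $|\bar b-\beta|\le w$. For $0<t\le1$ let
\[
K_t=p_3^2+t^2p_\perp^2+\xi^2,\qquad u_t(\xi)=\pi^{-3/4}t^{-1/2}e^{-\xi_3^2/2-\xi_\perp^2/(2t)} .
\]
The function $u_t$ is the ground state of $K_t$, with eigenvalue $1+2t$ and spectral gap $2t$.

\begin{lem}\label{mag}
For $0<t\le1$,
\begin{equation}\label{m1}
\E(\psi,b)\ge(u,K_tu)+\sqrt{1-t^2}\,|\bar b|-\sqrt{\bar b^2+w^2}.
\end{equation}
Consequently,
\begin{equation}\label{m2}
\E(\psi,b)\ge1+\sqrt{\bar b^2+4}-\sqrt{\bar b^2+w^2}.
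\end{equation}
\end{lem}

\begin{proof}
Let $P=p+\mathsf a_b$ and $P_\pm=P_1\pm iP_2$. Then $\|P_\pm\psi\|^2=\|P_\perp\psi\|^2\pm\bar b$. The pointwise identity
\[
(\partial_1+i\partial_2)u^2=\langle\psi,iP_+\psi\rangle_{\C^2}+\langle iP_-\psi,\psi\rangle_{\C^2}
\]
shows that $2|\nabla_\perp u|\le|P_+\psi|+|P_-\psi|$. For $|\varsigma|<1$ the Schwarz inequality therefore gives
\[
(1-\varsigma^2)\|\nabla_\perp u\|^2\le\tfrac{1-\varsigma}2\|P_+\psi\|^2+\tfrac{1+\varsigma}2\|P_-\psi\|^2=\|P_\perp\psi\|^2-\varsigma\bar b .
\]
Take $\varsigma=\pm\sqrt{1-t^2}$. We also have the diamagnetic inequality $\|P_3\psi\|\ge\|\partial_3u\|$, and
\[
(\psi,\sigma\cdot b\,\psi)^2\le\int|b|^2u^2=\bar b^2+\int|b-\bar b\,\mathbf e_3|^2u^2\le\bar b^2+w^2 .
\]
Together these prove (\ref{m1}). For (\ref{m2}), use $K_t\ge1+2t$ and maximize over $t$.
\end{proof}

\subsection{The critical cut-off}

\begin{lem}\label{lc}
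We have $20\le\la_c^2<\infty$, and the infimum defining $\la_c$ is attained.
\end{lem}

\begin{proof}
We first find an affine field with $\epsilon(b)<1$. In cylindrical coordinates $(r,\varphi,z)$, consider the vector potential $\mathsf a=\frac12(\xi_2,-\xi_1,-nr^2)$. Its curl is the affine field $b=(-n\xi_2,n\xi_1,-1)$. On spinors $\psi=r^{-1/2}(\chi_1(r,z),e^{i\varphi}\chi_2(r,z))$, the operator $\sigma\cdot(p+\mathsf a)$ acts on $\chi\in L^2(dr\,dz;\C^2)$ as
\[
\sigma_1p_r+\sigma_3\Big(p_z-\frac{nr^2}2\Big)+\sigma_2\frac{1-r^2}{2r}.
\]
Since $(\sigma_3-i\sigma_1)\binom i1=0$, the sum of the first two terms annihilates
\[
\exp\Big(n\Big[\frac{(r+iz)^2}4-\frac{r^3}6\Big]\Big)\binom i1 ,
\]
a solution of Aharonov--Casher type \cite{AC}. On $r>0$ the real part of the exponent has its unique maximum at $(1,0)$, where the third term vanishes. Multiply by a fixed function in $C_c^\infty(\{r>0\})$ that equals $1$ near $(1,0)$, and normalize. As $n\to\infty$ we get $\|\sigma\cdot(p+\mathsf a)\psi\|\to0$ and $\|\xi\psi\|\to1$. The pair $2^{3/2}\psi(2\xi)$, $4b(2\xi)$ then has energy tending to $1/4$. Thus $\la_c<\infty$.

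Now let $b$ be any affine field with $\epsilon=\epsilon(b)<1$, and apply (\ref{m2}) to a minimizer. We find $w>2$ and
\begin{equation}\label{w}
1-\epsilon\le w-2,\qquad 2|\bar b|(1-\epsilon)\le w^2,\qquad w^2\le|G|^2\|\xi\psi\|^2\le\tfrac65Q(G)\,\epsilon .
\end{equation}
Since $(3-\epsilon)^2-24\epsilon(1-\epsilon)=(3-5\epsilon)^2\ge0$, it follows that
\[
\frac{Q(G)}{1-\epsilon}\ge\frac56\,\frac{(3-\epsilon)^2}{\epsilon(1-\epsilon)}\ge20 .
\]

Along a minimizing sequence $Q(G)$ is bounded, and it is at least $10/3$ by (\ref{w}). Hence $1-\epsilon$ stays away from zero. By (\ref{w}) again, $|b(0)|\le|\bar b|+w$ is bounded. A subsequence converges to a minimizer, by Lemma \ref{comp}.
\end{proof}

\subsection{Minimization of $\G$}\label{mini}

From now on $\om$ is large. We set
\[
\tau=(2/\om)^{1/3},\qquad D=\tau^{-1}\big(u,(K_\tau-1-2\tau)u\big)\ge0,
\]
where the coordinates and the quantities $u,\beta,\bar b,w$ refer to the pair $(\psi,b^\eta)$. For a constant $\beta_0$ let
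\[
\tilde e=\min\big\{\epsilon(b)+Q(G)/\la^2:\ b\text{ affine},\ |b(0)|\le\beta_0\big\}>0 .
\]
We take $\beta_0$ so large that a minimizer from Lemma \ref{lc} is admissible. Then
\begin{equation}\label{et}
\tilde e\le1\quad\text{if }\la\ge\la_c,\qquad\qquad\tilde e>1\quad\text{if }\la<\la_c .
\end{equation}
For the second statement use (\ref{crit}) if the minimizing $G$ is nonzero, and (\ref{m2}) with $w=0$ otherwise.

\begin{lem}\label{cases}
Fix $\beta_0$ sufficiently large. For large $\om$, all normalized $\psi$ and all $\eta\in\hh$, the value $\G=\G(\psi,\eta)$ satisfies:

{\rm(i)} $(u,K_\tau u)\le C(1+\G)$.

{\rm(ii)} If $\G\le2$ and $\beta>\beta_0$, then $\G\ge1+\frac32\tau-C\tau^2+\tau D$.

{\rm(iii)} If $\G\le2$ and $\beta\le\beta_0$, then $\G\ge\tilde e-C\om^{-1/2}$ and $\|\nabla u\|\le C$.
\end{lem}

\begin{proof}
Write $m=m(\eta)$. By (\ref{deriv}) and (\ref{bessel}),
\[
w^2\le Cm\|\xi\psi\|^2\le C\G^2,\qquad m\ge\tau^3\beta^2/8 .
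\]
By (\ref{m1}), $(u,K_\tau u)\le\G+\tau^2\beta+2w$. This proves (i).

In case (ii) we have $w^2\le Cm\le C$. For large $\beta_0$ this gives $\beta/2\le\bar b\le\beta+C$ and $\sqrt{\bar b^2+w^2}\le\bar b+C_1m/\beta$, with $C_1$ independent of $\beta_0$. If also $\beta_0\ge C_1$, then (\ref{m1}) yields
\begin{align*}
\G&\ge(u,K_\tau u)-\tfrac12(\tau^2+\tau^4)(\beta+C)+(1-C_1/\beta)\,\tau^3\beta^2/8\\
&\ge(u,K_\tau u)-\tfrac12\tau-C\tau^2 .
\end{align*}
In the last step we minimized over $\beta$. This is (ii).

In case (iii), $b^\eta$ differs from its first-order Taylor polynomial $b'$ by at most $C\om^{-1/2}|\xi|^2$, by (\ref{deriv}). Since $\epsilon(b^\eta)\le2$, Lemma \ref{comp} gives $\epsilon(b')\le\epsilon(b^\eta)+C\om^{-1/2}$. Now use (\ref{bessel}). The bound on $\nabla u$ is (\ref{m1}) with $t=1$.
\end{proof}

Lemmas \ref{lower}(a) and \ref{cases}, together with $\so\le C\om$, give the lower bound in
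\begin{equation}\label{sig}
\so=\om\min\{1+\tfrac32\tau,\tilde e\}+O(\om^{3/5}).
\end{equation}

For the upper bound we use two trial states. First take an affine minimizer $b$ for $\tilde e$, its ground state $\psi$, and the $\eta$ that has the same $b(0)$ and $G$ and gives equality in (\ref{bessel}). By (\ref{deriv}), (\ref{cmp}) and Lemma \ref{upper}, $\so\le\om\tilde e+C\sqrt\om$.

Next take the constant field $b=(2/\tau)\mathbf e_3$ and $\psi=u_\tau\binom01$, which lies in the lowest Landau level. Here $\E(\psi,b)=1+\tau$, and the corresponding $\eta$ has $m(\eta)=\tau/2$. The same argument gives a normalized state $\Psi_\tau$ with electron density $\om^{3/2}u_\tau(\sqrt\om x)^2$ and
\begin{equation}\label{needle}
(\Psi_\tau,T\Psi_\tau)\le\om(1+\tfrac32\tau)+C\sqrt\om .
\end{equation}
This proves (\ref{sig}).

If $\la<\la_c$, the theorem follows from (\ref{et}) and $\frac32\tau\om=3(\om/2)^{2/3}$. If $\la\ge\la_c$, then $\tilde e=\lim\so/\om$ is independent of the choice of a large $\beta_0$, and so $\tilde e=e(\la)$. \qed

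\section{PROOF OF THEOREM \ref{t2}}\label{s4}

We compare $E_\al$ with $\so$ directly, without computing either. Fix any $\al>0$ and normalized $\Psi_n$ with $\|(T-\so)\Psi_n\|\to0$. The operator $T$ commutes with rotations and with the reflection $x\to-x$. Under $R\in O(3)$ the commuting operators $(y,J)=(y(x),J(x))$ go over into $(Ry,RJR^{-1})$.

For a function of $(y,J)$, let $\langle\,\cdot\,\rangle_n$ be its expectation in $\Psi_n$, averaged over $O(3)$. Since $\operatorname{tr}J=0$, we have, for $v\in\R^3$,
\begin{equation}\label{sym}
\begin{gathered}
\langle y_j\rangle_n=\langle J_{lm}\rangle_n=\langle y_jJ_{lm}\rangle_n=0,\\
\langle y_jy_l\rangle_n=\tfrac13\delta_{jl}\langle|y|^2\rangle_n,\qquad\langle|Jv|^2\rangle_n=\tfrac13\langle|J|^2\rangle_n|v|^2 .
\end{gathered}
\end{equation}
Put $\kappa=3\la^2/(20\om^2)$. By (\ref{yJ}) and $\so\le3\om\sqrt{1+\la}$, the expectation of $|y|^2+\frac{10}{3\la^2}|J|^2$ is at most $3s-3\om^{-2}$ for large $n$. Hence
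\begin{equation}\label{mom}
\tfrac13\langle|y|^2\rangle_n\le s,\qquad\kappa+\tfrac13\langle|J|^2\rangle_n\le\tfrac13\la^2s .
\end{equation}

\begin{lem}\label{loc}
Let $F(z,y)$ be a smooth real function on $\R^6$ whose support is bounded in $z$ when $y$ ranges over a bounded set. Assume that $\int|\nabla_yF|^2dz$ is bounded and that $\int[(1+|V(z)|)F^2+|\nabla_zF|^2]\,dz=O(1+|y|^2)$. Put
\[
I_F(y,J)=\int\Big[|\nabla_zF+(1+J)\nabla_yF|^2+\kappa|\nabla_yF|^2+(V(z)+\DE)F^2\Big]dz .
\]
Then $\liminf_n\langle I_F\rangle_n\ge0$.
\end{lem}

\begin{proof}
Suppose first that $F$ has compact support, and let $F_X=F(x-X,y(x))$. Fourier transformation in $y$ writes $F_X$ as a superposition of the Weyl operators $e^{i\zeta\cdot y(x)}$. It follows that $F_X$ preserves the form domain of $T$, and that
\begin{align*}
[p+\as A,F_X]&=-i\big(\nabla_zF+(1+J)\nabla_yF\big)_X,\\
[a_\lambda(k),F_X]&=-\frac{i|k|^{1/2}}{2\gamma\as}\sum_j\varepsilon_\lambda(k)\cdot g_{j,x}(k)\,(\partial_{y_j}F)_X .
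\end{align*}
The right sides commute with $F_X$ and with each other. Moreover $(|k|g_{j,x},|k|g_{l,x})=\frac35\la^2\gamma\delta_{jl}$. For $\Psi$ in the domain of $T$ we thus obtain the IMS formula
\begin{align*}
(F_X\Psi,TF_X\Psi)={}&\operatorname{Re}(F_X^2\Psi,T\Psi)\\
&+\Big(\Psi,\big[|\nabla_zF+(1+J)\nabla_yF|^2+\kappa|\nabla_yF|^2\big]_X\Psi\Big).
\end{align*}
By translation invariance, $T+V(x-X)\ge E_\al$. We apply this to $F_X\Psi$ and integrate over $X$. With $N(y)=\int F^2dz$ the result is
\begin{equation}\label{IF}
(\Psi,I_F(y,J)\Psi)\ge-\|N(y)\Psi\|\,\|(T-\so)\Psi\| .
\end{equation}
For general $F$, apply (\ref{IF}) to $\theta(y/R)F$, where $\theta\in C_c^\infty$ equals $1$ near $0$. Letting $R\to\infty$ gives (\ref{IF}) for $F$, by dominated convergence.

Finally, the domain of $T$ is contained in that of $H_f$. By the closed graph theorem, with constants depending on $\al$ and $F$,
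\[
\|N(y)\Psi\|\le C\|(H_f+1)\Psi\|\le C'\|(T+1)\Psi\| .
\]
So the right side of (\ref{IF}) tends to zero for $\Psi_n$, and uniformly for its images under $O(3)$.
\end{proof}

We choose $F=f(z)-y\cdot v(z)$ with real $f,v_j\in C_c^\infty(\R^3)$. By (\ref{sym}),
\begin{align*}
\langle I_F\rangle_n={}&(f,(h+\DE)f)-2(\nabla f,v)+\big(1+\kappa+\tfrac13\langle|J|^2\rangle_n\big)\|v\|^2\\
&+\tfrac13\langle|y|^2\rangle_n\sum_j(v_j,(h+\DE)v_j).
\end{align*}
The case $v=0$ shows that $h+\DE\ge0$. We may therefore insert (\ref{mom}), and get
\[
0\le(f,(h+\DE)f)-2(\nabla f,v)+\sum_j(v_j,Mv_j),\qquad M=1+s\big(h+\DE+\tfrac13\la^2\big).
\]
This extends to all real $f,v_j$ in the form domain of $h$, for which $C_c^\infty$ is a core. The ground state $\phi$ may be taken real. The choice $f=\phi$, $v_j=M^{-1}\partial_j\phi$ yields
\[
\DE-e_0\ge\sum_j(p_j\phi,M^{-1}p_j\phi).
\]
If $\DE-e_0\le\|p\phi\|^2$, this implies (\ref{main}). Otherwise (\ref{main}) holds because the sum in it is at most $\|p\phi\|^2$.

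The lower bound in (\ref{two}) follows from (\ref{main}) and $s\le C\max\{1,\al^{-1}\}$. For the upper bound, trial states without photons give $\so\le4\pi\al\la^2$. The diamagnetic inequality gives $(p+\as A)^2+V\ge-e_0$. Since $|(\Psi,\sigma\cdot B\Psi)|\le C\|\Psi\|\|H_f^{1/2}\Psi\|$, we also have $\as\,\sigma\cdot B+H_f\ge-C\al$. Hence $E_\al\ge-e_0-C\al$.

For the last statement take $F=f(z-y)\theta(y)$, with real $f,\theta\in C_c^\infty$, $\|f\|=1$, and $\theta=1$ near $0$. Then $\nabla_zF+\nabla_yF=f(z-y)\nabla\theta(y)$. With a constant depending on $f$ and $\theta$,
\[
I_F\le C\big(|\nabla\theta(y)|^2+|J|^2+\kappa\big)+\theta(y)^2\Big(\DE+\int V(z+y)f(z)^2dz\Big).
\]
The last integral is continuous in $y$. As $\al\to\infty$ we have $s\to0$, so (\ref{mom}) and Lemma \ref{loc} give $\liminf\DE\ge-\int Vf^2$. The supremum over $f$ is $-\operatorname{ess\,inf}V$, which is also a trivial upper bound for $\DE$. \qed

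\section{PROOF OF THEOREM \ref{t3}}\label{s5}

The error in Theorem \ref{t1} is larger than the binding energy. We therefore use that theorem only to identify the shape of states of low energy, and estimate $\DE$ by expectation values in such states.

\subsection{Preliminary bounds}

Let $\Co(f)=\sup_\zeta\int|f(\xi)|^2|\xi-\zeta|^{-1}d\xi$. We claim that
\begin{equation}\label{coul}
\Co(f)\le C(\ln\om)\,(f,K_\tau f).
\end{equation}
By Hardy's inequality, the ball $|\xi-\zeta|\le\tau^2$ contributes at most $4\tau^2\|\nabla f\|^2$. Outside this ball, $|\xi-\zeta|^{-1}\le2(|\xi_3-\zeta_3|+\tau^2)^{-1}$. The inequality $\sup_{\xi_3}|f|^2\le\int(|f|^2+|\partial_3f|^2)d\xi_3$ bounds the resulting integral by $C(\ln\om)(\|f\|^2+\|\partial_3f\|^2)$. Since $K_\tau\ge1$, (\ref{coul}) follows.

For $f=u_\tau$ we insert $|\xi|^{-1}=\frac2{\sqrt\pi}\int_0^\infty e^{-t^2\xi^2}dt$. This shows that the supremum is attained at $\zeta=0$, and that
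\begin{equation}\label{I}
\begin{aligned}
\Co(u_\tau)&=\frac2{\sqrt\pi}\int_0^\infty\frac{dt}{\sqrt{1+t^2}\,(1+\tau t^2)}=\frac2{\sqrt\pi}\,\frac{\operatorname{artanh}\sqrt{1-\tau}}{\sqrt{1-\tau}}\\
&=\frac{\ln(32\,\om)}{3\sqrt\pi}+O(\tau\ln\om).
\end{aligned}
\end{equation}

For upper bounds on $\DE$, take a normalized $\Psi$ with $(\Psi,(T+V)\Psi)\le E_\al+1$, and put $\Gamma=\om^{-1/2}(\Psi,|x|^{-1}\Psi)$. Since $E_\al\le\so\le\langle T\rangle$,
\begin{equation}\label{ub}
\DE\le Z\sqrt\om\,\Gamma+1,\qquad\langle T\rangle\le\so+1+Z\sqrt\om\,\Gamma .
\end{equation}
Let $\mu$ be the measure of Lemma \ref{lower}. By parts (a) and (b) of that lemma, (\ref{coul}), and Lemma \ref{cases}(i),
\begin{equation}\label{Gam}
\Gamma\le\int\Co(u)\,d\mu\le C(\ln\om)(1+\langle T\rangle/\om).
\end{equation}
Suppose that $Z\le c_0\sqrt\om/\ln\om$ with $c_0=c_0(\la)$ small. Then (\ref{ub}) and (\ref{Gam}) give $\langle T\rangle\le C\om$ and $\Gamma\le C\ln\om$. Using (\ref{sig}) and Lemma \ref{lower}(a) once more, we obtain
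\begin{equation}\label{av}
\int\G\,d\mu\le\min\{1+\tfrac32\tau,\tilde e\}+C\om^{-2/5}+Z\om^{-1/2}\Gamma .
\end{equation}

For lower bounds on $\DE$, let $\rho=\om^{-3/16}$. Apply Lemma \ref{loc} to $F=f(z-y)$, where $f$ is normalized, supported in $|z|\le\rho/\sqrt\om$, and satisfies $\|\nabla f\|^2\le C\om\rho^{-2}$. Here $\nabla_zF+\nabla_yF=0$. By (\ref{mom}), $\kappa+\langle|J|^2\rangle_n\le C/\om$. Therefore
\begin{equation}\label{lb}
\DE\ge Z\sqrt\om\,\liminf_n\Big\langle\frac1{\sqrt\om\,|y|+\rho}\Big\rangle_n-C\om^{3/8}.
\end{equation}

\subsection{Proof of (a)}

Here $Z$ is fixed and constants may depend on it. For all $(\psi,\eta)$ and large $\om$ we have
\[
\G\ge1+\tfrac32\tau-C\tau^2+c\,\tau D .
\]
In case (ii) of Lemma \ref{cases} this is already known. In all other cases $\G\ge1+c$ by (iii) and (\ref{et}), while $\tau D\le C(1+\G)$ by (i). Inserting the inequality into (\ref{av}) gives
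\begin{equation}\label{D}
\int D\,d\mu\le C\om^{-1/15}.
\end{equation}
By (\ref{sig}) and Lemma \ref{lower}(a), the same bound holds for the measures belonging to $\Psi_n$ with $n$ large.

Since $u\ge0$, the gap of $K_\tau$ gives $\|u-u_\tau\|^2\le2(1-(u,u_\tau)^2)\le D$. Hence
\[
\big(u-u_\tau,K_\tau(u-u_\tau)\big)=(1+2\tau)\|u-u_\tau\|^2+\tau D\le4D .
\]
By (\ref{coul}) and the Schwarz inequality, any $W$ with $0\le W(\xi)\le|\xi-\zeta|^{-1}$ for some $\zeta$ satisfies
\begin{equation}\label{W}
\Big|\int Wu^2-\int Wu_\tau^2\Big|\le C(\ln\om)(\sqrt D+D).
\end{equation}
From (\ref{Gam}), (\ref{D}) and (\ref{W}) we get $\Gamma\le\Co(u_\tau)+C\om^{-1/30}\ln\om$. Together with (\ref{ub}) and (\ref{I}), this is the upper bound in (\ref{asy}).

For the lower bound take $W=(|\xi|+2\rho)^{-1}$. Integrating first over $\xi_3$, we find
\[
0\le\Co(u_\tau)-\int Wu_\tau^2\le2\rho\int\frac{u_\tau^2}{|\xi|^2}\le C\rho\,\tau^{-1/2}\le C\om^{-1/48}.
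\]
Lemma \ref{lower}(c), (\ref{D}) and (\ref{W}) now give, for large $n$,
\[
\Big\langle\frac1{\sqrt\om\,|y|+\rho}\Big\rangle_n\ge\Co(u_\tau)-C\big(\om^{-1/48}+\om^{-1/30}\ln\om+\om^{-3/80}\big).
\]
By (\ref{lb}) and (\ref{I}), this completes the proof of (a).

\subsection{Proof of (b) and (c)}

Now $\tilde e=e(\la)\le1$, and all constants are independent of $Z$. By (\ref{yJ}) and Theorem \ref{t1}, $\limsup_n\om\langle|y|^2\rangle_n\le e(\la)+o(1)$ as $\al\to\infty$. The lower bound in (b) follows from (\ref{lb}) and Jensen's inequality.

For the rest we put
\[
\nu(\om)=1+\tfrac32\tau-e(\la)\in[\tfrac32\tau,2],\qquad Z_*(\om)=\frac{\nu(\om)\sqrt\om}{\ln\om}.
\]
Thus $\om\nu$ is, to leading order, the excess energy of the needle state $\Psi_\tau$. Note that $Z_*\to\infty$ as $\om\to\infty$.

In case (iii) of Lemma \ref{cases}, Hardy's inequality gives $\Co(u)\le2\|\nabla u\|\le C$. In case (ii), and also if $\G>2$, we have $\G-e(\la)\ge c\,\nu(1+\G)$. By (\ref{coul}) and Lemma \ref{cases}(i), it follows that in all cases
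\[
\Co(u)\le C+C\,\frac{\ln\om}\nu\big(\G-e(\la)+C\om^{-1/2}\big).
\]
We integrate this and use (\ref{Gam}) and (\ref{av}). Since $\om^{-2/5}\ln\om\le C\nu$, the result is $\Gamma\le C+C(Z/Z_*)\Gamma$. Hence there is $c_1\in(0,c_0/2]$ such that, for large $\om$,
\begin{equation}\label{small}
\DE\le CZ\sqrt\om+1\qquad\text{if }Z\le c_1Z_*(\om).
\end{equation}
For fixed $Z$ this is the upper bound in (b).

On the other hand, we can use $\Psi_\tau$ as a trial state for $T+V$. By (\ref{needle}) and (\ref{sig}),
\[
\DE\ge Z\sqrt\om\,\Co(u_\tau)-\om\nu-C\om^{3/5}.
\]
Since $\om^{3/5}\le\om\nu$, (\ref{I}) shows that there is $C_2>c_1$ such that, for large $\om$,
\begin{equation}\label{large}
\DE\ge cZ\sqrt\om\,\ln\om\qquad\text{if }Z\ge C_2Z_*(\om).
\end{equation}

Let $S=(2C_2/c_1)^6>1$. For large $Z$, continuity gives a large $\om_1$ with $Z=C_2Z_*(\om_1)$; in particular $\ln Z\le\ln\om_1$. Put $\om_2=S\om_1$ and $\al_i=\om_i^2/\gamma$. We have $\nu(\om_2)\ge S^{-1/3}\nu(\om_1)$ and $\ln\om_2\le2\ln\om_1$. Thus
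\[
c_1Z_*(\om_2)\ge\tfrac12c_1S^{1/6}Z_*(\om_1)=Z .
\]
So (\ref{large}) applies at $\al_1$ and (\ref{small}) applies at $\al_2$. This gives
\[
\Delta E_{\al_2}\le CZ\sqrt{S\om_1}+1\le\frac{C'}{\ln\om_1}\,\Delta E_{\al_1}\le\frac{C'}{\ln Z}\,\Delta E_{\al_1},
\]
which is (c). \qed

\section{CONCRETE NUMBERS AND OPEN QUESTIONS}

\subsection{The physical coupling}

For $V=-Z/|x|$ one has $e_0=\|p\phi\|^2=Z^2/4$ and $\sum_j(p_j\phi,(h+e_0)p_j\phi)=4e_0^2$. Jensen's inequality turns (\ref{main}) into
\begin{equation}
\DE\ge e_0\Big[1+\frac1{1+s\,(5e_0+\la^2/3)}\Big]\qquad\text{for all }\al,\la,Z>0 .
\end{equation}
Our $Z$ includes the fine structure constant, so a helium nucleus has $Z=2/137$. For this nucleus and $\la=1$, the estimates of \cite[Section 5]{H} guarantee an increase for $\al\le2.5\cdot10^{-6}$. At $\al=1/137$, in the same normalization, we have $s<158$. The binding energy therefore increases by more than $1.8$ percent.

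\subsection{What remains open}

The bound (\ref{main}) has the correct order as $\al\to0$, but not the exact coefficient found in \cite{HS}. We have not determined the value of $\la_c$, nor shown that $\DE/\sqrt\om$ converges when $\la\ge\la_c$. We do not know whether the Coulomb binding energy is monotone in $\al$ when $\la<\la_c$. Finally, Theorems \ref{t1} and \ref{t3} are not uniform in $\la$ and do not address the removal of the cut-off.

\end{document}
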